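\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{definition}{\bf Definition}
\newtheorem{lemma}{\bf Lemma}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Existence of critical metrics of the volume functional]{Existence of Critical Metrics of the Volume Functional on Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a compact manifold with boundary, of dimension $n\ge3$, carries critical metrics of the volume functional whenever its interior is hyperbolic of finite volume. In dimension three this covers every orientable, irreducible, atoroidal manifold bounded by tori, apart from the solid torus and two interval bundles, and the two bundles carry such metrics as well. We also construct simply connected examples with connected boundary and arbitrary scalar curvature in every dimension $n\ge4$, and examples of nonconstant curvature on the $8$-ball. To our knowledge, these are the first compact examples that are neither geodesic balls in space forms nor covered by warped products over an interval.
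\end{abstract}

\maketitle

\section{Introduction}

Canonical metrics are often sought as critical points of a Riemannian functional, the model case being Einstein metrics and the total scalar curvature (cf. \cite{besse}). For a compact manifold with boundary, Miao and Tam \cite{MT1,MT2} proposed the volume, restricted to the metrics with a given constant scalar curvature and a given boundary metric; see also Corvino, Eichmair and Miao \cite{CEM}. Its Euler--Lagrange equation leads to the following notion.

\begin{definition}
Let $(M^n,g)$, $n\ge3$, be a compact connected Riemannian manifold with nonempty smooth boundary, and let $f\in C^\infty(M)$ satisfy $f^{-1}(0)=\partial M$. We call $(M,g,f)$ a Miao--Tam critical metric if
\begin{equation}\label{MT}
-(\Delta f)g+\Hess f-f\Ric=g.
\end{equation}
\end{definition}

In this article $f$ is always positive in the interior. Miao and Tam found three kinds of solutions: geodesic balls in $\mathbb R^n$, $\mathbb H^n$ and $\mathbb S^n$; warped products $dt^2+r(t)^2\gamma$ of an interval with a closed Einstein manifold; and $\mathbb Z_2$-quotients of the latter. We shall call these solutions \emph{standard}.

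Much of the later work consists of curvature conditions which force a solution to be standard. Einstein solutions are geodesic balls \cite{MT2}, and Baltazar and Ribeiro \cite{BR} reached the same conclusion when the Ricci tensor is parallel. For Bach-flat metrics, weakly Einstein metrics and metrics with cyclic parallel Ricci tensor see \cite{BDR}, \cite{BSO} and \cite{Zhang}, respectively. The case of harmonic Weyl tensor, raised in \cite{BR}, was settled as follows; the locally conformally flat case is in \cite{MT2}.

\begin{theorem}[Baltazar--Batista--Bezerra, \cite{BBB}]\label{thmBBB}
A Miao--Tam critical metric with harmonic Weyl tensor (vanishing Cotton tensor if $n=3$) and with $f>0$ in the interior is standard.
\end{theorem}

As far as we know, no compact solution other than the standard ones has been found. This leaves two basic questions. Is any curvature hypothesis needed in these theorems? And which manifolds, besides balls and interval bundles, carry a critical metric? Our main result shows that solutions are abundant in every dimension.

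\begin{theorem}\label{thmA}
Let $M^n$, $n\ge3$, be a compact connected manifold with boundary components $\Sigma_1,\dots,\Sigma_m$, $m\ge 1$, whose interior $N$ admits a complete hyperbolic metric of finite volume. Let $a_1,\dots,a_m>0$. Then for every small $\tau>0$ there is a Miao--Tam critical metric $(M,g_\tau,f_\tau)$ with scalar curvature $-n(n-1)$ and boundary areas $|\Sigma_i|=\tau a_i$. As $\tau\to0$, the metrics $g_\tau$ converge, up to diffeomorphisms, to the hyperbolic metric, smoothly on compact subsets of $N$. Moreover,
\begin{equation}\label{vol}
\Vol(M,g_\tau)=\Vol(N)+\frac{k}{n-1}|\partial M|+O\big(|\partial M|^{\frac n{n-1}}\big),
\end{equation}
where the constant $k>1$ depends only on $n$.
\end{theorem}

These manifolds are neither balls nor interval bundles, because $\pi_1(\Sigma_i)$ is virtually abelian and $\pi_1(M)$ is not. So none of the metrics $g_\tau$ is standard. In dimension three, Thurston's hyperbolization theorem makes the hypothesis topological. Here \emph{atoroidal} means that every $\pi_1$-injective map from a torus is homotopic into the boundary.

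\begin{corollary}\label{corA}
Every compact, connected, orientable, irreducible, atoroidal $3$-manifold whose boundary is a nonempty union of tori, other than the solid torus, admits a Miao--Tam critical metric. In particular, every closed connected orientable $3$-manifold contains a knot whose exterior admits one.
\end{corollary}

One might still expect rigidity when the scalar curvature is nonnegative, when $M$ is simply connected with connected boundary, or at least when $M$ is a ball. Our second theorem rules this out.

\begin{theorem}\label{thmB}
Let $n\ge4$.
\begin{enumerate}
\item Let $M=B^2\times F$, where $F^{n-2}$ is a closed connected Einstein manifold of positive scalar curvature, or let $n$ be even and $M$ be $\mathbb{CP}^{n/2}$ with an open ball removed. For every $R\in\mathbb R$, $M$ admits a Miao--Tam critical metric with scalar curvature $R$.
\item The closed ball $B^8$ admits uncountably many pairwise non-isometric Miao--Tam critical metrics with scalar curvature $56$ and nonconstant sectional curvature.
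\end{enumerate}
\end{theorem}

Thus the conclusion of Theorem \ref{thmBBB} fails without a curvature hypothesis in every dimension $n\ge3$, even when the boundary is connected. We do not decide whether the $3$-ball carries a nonstandard solution. Also, none of our boundaries is a round sphere, so the question asked in \cite{MT2} about round boundaries is not addressed here.

To prove Theorem \ref{thmA}, we replace the far part of each cusp by a warped product which passes through a neck and then ends on a boundary. This end is a limiting case of the examples in \cite{MT2}. The scheme is modeled on the Dehn filling of Einstein metrics due to Anderson \cite{And} and Bamler \cite{Bam}, and it uses the Bianchi gauge (cf. \cite{Biq}) and Koiso's estimate \cite{Koi}. As is customary for static metrics (cf. \cite{Amb}), we add a circle which collapses over $\partial M$. Two difficulties are specific to \eqref{MT}. The equation in dimension $n+1$ has an unbounded source, which we remove by a conformal change depending on the unknown. In addition, the model end is degenerate, so the mean curvature of each boundary component must be treated as an unknown.

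Theorem \ref{thmB} is proved by shooting in cohomogeneity one. Part (2) uses B\"ohm's idea \cite{Bohm} of linearizing along a cone. Our cone is the one over Jensen's $7$-sphere, which Chi \cite{Chi} used to find an Einstein metric on $\mathbb S^8$. For the static equation, in which the right-hand side of \eqref{MT} is zero, nonstandard solutions appear in \cite{GHP} and \cite{LR}.

\section{Preliminaries}

For constants $\Lambda$ and $\kappa$, consider the system
\begin{equation}\label{sys}
\Hess u=u(\Ric-\Lambda g)-\kappa g,\qquad \Delta u=-\Lambda u-n\kappa .
\end{equation}
Taking the trace gives $R=(n-1)\Lambda$ wherever $u\ne0$. If $\kappa>0$, then $f=u/((n-1)\kappa)$ solves \eqref{MT}.

Where $u>0$, put $G=g+u^2d\theta^2$. Since $\Ric_G=\Ric_g-u^{-1}\Hess u-u\Delta u\,d\theta^2$, the system \eqref{sys} is equivalent to $E(G)=0$, where
\[
E(G)=\Ric_G-\Lambda G-\kappa S,\qquad S=\frac1u\big(G+(n-1)u^2d\theta^2\big).
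\]
Write $\beta_Gh=-\dv h+\frac12d\tr h$, and let $\delta_G^*W$ be the symmetric part of $\nabla W$. The tensor $S-\frac12(\tr S)G=-(n-1)g/u$ is divergence-free for $G$. Hence, for \emph{every} pair $(g,u)$ with $u>0$,
\begin{equation}\label{bianchi}
\beta_GE(G)=0.
\end{equation}
We shall also use the formulas $D\Ric(h)=\frac12\Delta_Lh-\delta^*\beta h$ and $2\beta\delta^*=\nabla^*\nabla-\Ric$, where $\Delta_L$ is the Lichnerowicz Laplacian (cf. \cite{besse}).

Suppose next that $g=ds^2+\gamma_s$, and let $A=\frac12\gamma^{-1}\gamma'$ and $v=\sqrt{\det\gamma}$. The tangential part of the first equation in \eqref{sys}, and the second equation, read
\begin{equation}\label{normal}
\begin{split}
(uvA)'&=v\big(u(\Ric_\gamma-\Lambda I)-\Hess_\gamma u-\kappa I\big),\\
(vu')'&=-v\big(\Delta_\gamma u+\Lambda u+n\kappa\big).
\end{split}
\end{equation}
This yields regularity at the boundary. For a closed manifold $\Sigma$, let $\mathcal C^j$ denote the $C^j$ maps from $[0,s_0)$ to the smooth tensors on $\Sigma$.

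\begin{lemma}\label{Lreg}
Let $g=ds^2+\gamma_s$ be a metric on $[0,s_0)\times\Sigma$, and suppose that $(g,u)$ is a smooth solution of \eqref{sys} with $u>0$ for $s>0$. Assume that $\gamma,u\in\mathcal C^1$, and that $u=0$ and $u'>0$ at $s=0$. Then $g$ and $u$ are smooth up to $s=0$.
\end{lemma}

\begin{proof}
Suppose that $\gamma,u\in\mathcal C^j$ with $j\ge1$. Then the right-hand sides of \eqref{normal} lie in $\mathcal C^j$. The second equation gives $u\in\mathcal C^{j+1}$, so $u/s$ is a positive function in $\mathcal C^j$. Since $uvA$ vanishes at $s=0$, the first equation gives $uvA/s\in\mathcal C^j$. Therefore $A\in\mathcal C^j$ and $\gamma\in\mathcal C^{j+1}$, and we conclude by induction.
\end{proof}

We now describe the model end. Let $r(t)=(2\cosh\frac{nt}2)^{2/n}$, and let $dy^2$ be a flat metric in dimension $n-1$. The metric $g_0=dt^2+r^2dy^2$ has scalar curvature $-n(n-1)$, since this condition is equivalent to
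\begin{equation}\label{scal}
(r^{n/2})''=\tfrac{n^2}{4}\,r^{n/2}.
\end{equation}
Note that $|r'/r|<1$ and $1<r''/r\le n/2$.

\begin{lemma}\label{Lmodel}
There is a function $U(t)$ with $U'>0$ such that $(g_0,U)$ solves \eqref{sys} with $\Lambda=-n$ and $\kappa=1$, and the following hold.
\begin{enumerate}
\item $2/n\le U<1$ for $t\ge0$, and $U=1+O(e^{-nt})$ with all derivatives as $t\to\infty$.
\item $U$ vanishes at some $t_0<0$. With $k=U'(t_0)$, we have $(r'/r)(t_0)=-1/k$ and $U''(t_0)=-1$. In particular $k>1$.
\item For $t>t_0$ we have $\mathcal V:=(n-1)(r'/r)^2+(U'/U)^2+n-1/U\ge n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a function of $t$, the system \eqref{sys} reduces to
\begin{equation}\label{U}
U'r'-Ur''=-r,\qquad U''=\Big(n-(n-1)\frac{r''}r\Big)U-1 .
\end{equation}
Since $r'''=(n-(n-1)r''/r)r'$, the derivative of the first equation is $r'$ times the second. So both are solved for $t>0$ by
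\[
U=r'\int_t^\infty\frac{r}{(r')^2}\,dt,
\]
and both remain valid when $U$ is extended to $\mathbb R$ by the second one. Part (1) follows from this formula, from $2/n\le r/r''<1$, and from $\int_t^\infty r''(r')^{-2}dt=1/r'$.

The equation $\Delta U=n(U-1)$ gives $r^{n-1}U'=n\int_t^\infty r^{n-1}(1-U)\,dt$. Hence $U'>0$ and $U<1$ on all of $\mathbb R$, and $U'$ has a positive lower bound for $t\le-1$. So $U$ has a zero $t_0<0$, and (2) follows from \eqref{U}. Finally,
\[
\frac1U=\frac{r''}r-\frac{U'r'}{Ur}\le\frac n2+\frac12\Big(\frac{U'}U\Big)^2+\frac12\Big(\frac{r'}r\Big)^2,
\]
which gives (3).
\end{proof}

\section{Proof of the Main Result}

In this section $\Lambda=-n$ and $\kappa=1$. The hyperbolic metric with $u=1$ is then a solution of \eqref{sys}. The constants $c,C>0$ are independent of the small parameter $\e$.

\subsection{The approximate solution and the gauged equation}
Write the cusps of $N$ as $(-\infty,0]\times\Sigma_i$ with metrics $ds^2+e^{2s}\gamma_i$, where $\gamma_i$ is flat. We choose them disjoint and with $\Vol(\Sigma_i,\gamma_i)$ proportional to $a_i$. Put $T=-\log\e$ and $t=s+T$, and identify $M$ with the manifold obtained from $N$ by deleting $\{t<t_0\}$ from each cusp. For $t_0\le t\le T-1$, set
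\[
g_\e=dt^2+r(t)^2\e^2\gamma_i,\qquad u_\e=U(t).
\]
On $T-1\le t\le T$ these expressions differ from the hyperbolic metric and from $1$ by $O(\e^n)$. We interpolate there with a fixed cutoff, and keep the hyperbolic metric and $u_\e=1$ outside the cusps. Then $G_\e=g_\e+u_\e^2d\theta^2$ satisfies $E(G_\e)=O(\e^n)$. In local Euclidean coordinates $y$ for $\e^2\gamma_i$, the metric $G_\e$ equals $G_0=g_0+U^2d\theta^2$ for $t\le T-1$.

Let $\theta$ have period $2\pi/k$, and let $X$ be the closed manifold obtained from $M\times\mathbb S^1$ by collapsing the circles over $\partial M$. We call the image of $\partial M$ the \emph{axis}. All tensors on $X$ are assumed invariant under the rotations and reflections of the circle. Thus symmetric $2$-tensors have no mixed $d\theta$ terms, and $1$-forms have no $d\theta$ term. We define $(Y,G_0)$ in the same way from $[t_0,\infty)\times\mathbb T^{n-1}$, with a fixed flat torus.

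The metric $G_\e$ is only Lipschitz along the axis, and $S$ is unbounded there. We therefore change the unknown. Fix a cutoff function $\psi$ on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,1)$, and put
\[
\omega(x)=k^{-2}x\,\psi(x/\eta).
\]
Here $\eta>0$ is a small constant, independent of $\e$. Let $\chi_i(t)$ be a cutoff on the $i$-th end, equal to $1$ for $t\le0$ and to $0$ for $t\ge1$. For $\lambda\in\mathbb R^m$ set $\chi_\lambda=\sum\lambda_i\chi_i$. To a metric $\bar G=\bar g+\bar u^2d\theta^2$ and to $\lambda$ we associate
\begin{equation}\label{change}
G=\phi^{-2}\big(\bar g+e^{2\chi_\lambda}\bar u^2d\theta^2\big),\qquad \phi=1+e^{-\chi_\lambda}\omega(\bar u).
\end{equation}
The function $x/(1+\omega(x))$ has derivative $1+O(\eta)$. So for $\lambda=0$ the map $\bar G\mapsto G$ is pointwise invertible, and it commutes with diffeomorphisms of $M$. Let $\bar G_\e$ and $\bar G_0$ correspond to $G_\e$ and $G_0$, and write
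\[
\bar G_0=d\sigma^2+\bar r(\sigma)^2dy^2+\bar U(\sigma)^2d\theta^2,
\]
with $\sigma=0$ on the axis. If $\rho=t-t_0$, Lemma \ref{Lmodel}(2) gives $\phi=1+\rho/k+O(\rho^2)$ and $\sigma=\rho+\rho^2/(2k)+O(\rho^3)$. It follows that
\[
\bar r=r(t_0)+O(\sigma^2),\qquad \bar U=k\sigma+O(\sigma^3).
\]
Near the axis we use $y$ and $z_1+iz_2=\sigma e^{ik\theta}$ as coordinates. The components of $\bar G_0$ are then constants plus $\sigma^2$ times smooth functions of $(\sigma,\theta)$. In particular, $\bar G_\e$ is of class $C^{1,1}$.

For $\bar G=\bar G_\e+h$, with $G$ given by \eqref{change}, let $\Phi(h,\lambda)$ be the tensor
\[
E(G)+\delta_G^*\beta_{\bar G_\e}h,
\]
with its $d\theta^2$ component multiplied by $e^{-2\chi_\lambda}$.

\begin{lemma}\label{Lstruct}
Let $\eta$ be small, and let $(h,\lambda)$ be small in $C^0\times\mathbb R^m$. Near the axis,
\[
\Phi=\mathsf a(z,\bar G,\lambda)\,\partial^2\bar G+\mathsf b(z,\bar G,\partial\bar G,\lambda),
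\]
where $\mathsf a$ and $\mathsf b$ are smooth functions of $\sigma\ge0$, of $\theta$ and of their remaining arguments, and $\mathsf a$ is continuous across $z=0$. The operator $\Phi$ is uniformly strongly elliptic on $X$.
\end{lemma}

\begin{proof}
Near the axis $\chi_\lambda=\lambda_i$ is constant. After rescaling $\theta$, we may take $G=\phi^{-2}\bar G$ and $\kappa=e^{-\lambda_i}$. The formula for the Ricci tensor under a conformal change gives
\begin{align*}
E={}&\Ric_{\bar G}+(n-1)\frac{\Hess_{\bar g}\phi}\phi+\Big(\frac{\Delta_{\bar g}\phi}\phi+n\frac{1-|d\phi|^2}{\phi^2}\Big)\bar G\\
&+e^{-\lambda_i}\,\frac{\omega'(\bar u)|d\bar u|^2-1}{\phi\,\bar u}\,\big(\bar G+(n-1)\bar u^2d\theta^2\big),
\end{align*}
with norms taken in $\bar g$. By symmetry it suffices to work on $\{z_2=0,\ z_1=\sigma\}$. There $\bar u=k\sigma\sqrt{\bar G_{22}}$ and $\bar u^2d\theta^2=\bar G_{22}dz_2^2$. Since $\omega'=k^{-2}$ near $0$, the only term which appears singular is a smooth multiple of $(\bar g^{11}\bar G_{22}-1)/\sigma$.

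The numerator is a combination, with smooth coefficients, of $\bar G_{11}-\bar G_{22}$ and the $\bar G_{1j}$, where $j$ runs over the $y$ directions. Rotation invariance gives
\[
\bar G_{11}-\bar G_{22}=\sigma\,\partial_2\bar G_{12},\qquad \bar G_{1j}=\sigma\,\partial_2\bar G_{2j}.
\]
So this term is a smooth function of $(\sigma,\bar G,\partial\bar G,\lambda)$. The operators $\delta^*_G$ and $\delta^*_{\bar G}$ differ by an algebraic term in $d\phi$, which also has the required form.

Second derivatives of $\bar G$ enter $\Hess_{\bar g}\phi$ with the factor $\sigma\omega'(\bar u)$, which is $O(\eta)$ and vanishes on the axis. At $(h,\lambda)=0$, the remaining second order terms of the linearization are $-\frac12\bar G_\e^{ab}\partial_a\partial_bh$. This proves the continuity of $\mathsf a$ and the ellipticity.
\end{proof}

Although the ends collapse as $\e\to0$, their local covers do not. We cover $X$ by charts, not necessarily injective, which are defined on Euclidean balls of a fixed size and in which $\bar G_\e$ is uniformly positive and bounded in $C^{1,1}$. We ask that the concentric balls of half the radius still cover $X$. Fix $p>n+1$, and let $\|\cdot\|_{j,p}$ be the supremum over the charts of the $W^{j,p}$ norms. The norms of $L^2$, $H^1$ and $H^2$ are the global ones on $(X,\bar G_\e)$. The volume of $X$ is bounded and each chart has multiplicity at most $C\e^{1-n}$. Hence
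\begin{equation}\label{norms}
\|h\|_{L^2}\le C\|h\|_{0,p},\qquad \|h\|_{0,2}\le C\e^{-\frac{n-1}2}\|h\|_{L^2}.
\end{equation}

Let $\alpha_i(h)=|\Sigma_i|_{\bar g}/|\Sigma_i|_{g_\e}-1$. Note that $g=\bar g$ along $\partial M$, as $\phi=1$ there. We shall find a zero of
\[
\mathcal F=(\Phi,\alpha):W^{2,p}\times\mathbb R^m\longrightarrow L^p\times\mathbb R^m .
\]
By Lemma \ref{Lstruct} and the embedding $W^{2,p}\subset C^1$, the derivative $D\mathcal F$ is Lipschitz on a fixed ball about $0$, uniformly in $\e$, in the norms $\|\cdot\|_{j,p}$. Also $\|\mathcal F(0)\|\le C\e^n$. Write
\[
D\mathcal F(0)(h,\lambda)=\big(Lh+\lambda\cdot\zeta,\ \ell(h)\big).
\]
Each $\zeta_i$ is bounded, independent of $y$, and supported in the part $\{t\le1\}$ of the $i$-th end. The number $\ell_i(h)$ is the mean value of $\frac12\tr_{\Sigma_i}h$ over $\Sigma_i$. The local elliptic estimates give
\begin{equation}\label{ell}
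\|h\|_{H^2}\le C(\|Lh\|_{L^2}+\|h\|_{L^2}),\qquad \|h\|_{2,p}\le C(\|Lh\|_{0,p}+\|h\|_{0,2}).
\end{equation}

\subsection{Linear estimates}
When estimating on an end we may assume, by passing to a finite cover, that $\Sigma_i$ is a torus. A tensor there splits orthogonally as $h=h^0+h^\perp$, where $h^0$ is its average under the translations in $y$. On $\{t\le t_1\}$, the Poincar\'e inequality on the tori gives
\begin{equation}\label{poin}
\|h^\perp\|_{L^2}\le C\e e^{t_1}\|h^\perp\|_{H^1}.
\end{equation}

We begin with the quadratic form of $2\beta_G\delta^*_G$ on $1$-forms, namely
\[
Q_G(W)=\int\big(2|\delta_G^*W|^2-(\dv_GW)^2\big)\,dV_G .
\]
The axis has codimension two, so the forms compactly supported away from it are dense in $H^1$.

\begin{lemma}\label{Lgauge}
For small $\e$ we have $Q_{G_\e}(W)\ge c\|W\|_{H^1}^2$. The same holds on $(Y,G_0)$ for forms independent of $y$.
\end{lemma}

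\begin{proof}
The $H^1$ norms defined by $G_\e$ and $\bar G_\e$ are uniformly equivalent, and we use the former. We may assume that $W$ is compactly supported away from the axis. Then $Q(W)=\int|\nabla W|^2-\Ric(W,W)$.

Let $\Omega$ be the union of the regions $\{t\le0\}$. On the model, $-\Ric(W,W)=(n-1/U)|W|^2$. By Lemma \ref{Lmodel}(1), we have $-\Ric(W,W)\ge|W|^2$ outside $\Omega$. Thus
\[
Q(W)\ge\|W\|^2_{H^1(X\setminus\Omega)}+Q_\Omega(W^0)+Q_\Omega(W^\perp),
\]
where $Q_\Omega(W)=\int_\Omega|\nabla W|^2+(n-1/U)|W|^2$. An integration by parts in $t$ gives
\begin{equation}\label{hardy}
\int_\Omega U^{-1}|W|^2\le C\|W\|_{L^2(\Omega)}\|W\|_{H^1(\Omega)} .
\end{equation}
Together with \eqref{poin}, this shows that $Q_\Omega(W^\perp)\ge c\|W^\perp\|^2_{H^1(\Omega)}$.

Now let $W^0$ be dual to $w(t)\partial_t+\xi(t)\cdot\partial_y$. By \eqref{normal} we have $(Ur^{n-2}r')'=(nU-1)r^{n-1}$. Integrating by parts, and using $U(t_0)=0=r'(0)$, we find
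\[
Q_\Omega(W^0)=\int_\Omega\big((w')^2+\mathcal Vw^2+r^2|\xi'|^2\big).
\]
Here $\mathcal V\ge n/2$, and
\[
\int_{t_0}^0|\xi|^2U\,dt\le C\int_{t_0}^1|\xi'|^2U\,dt+C\int_0^1|\xi|^2dt .
\]
Hence $Q(W)\ge c\|W\|_{L^2}^2$. Finally, \eqref{hardy} gives $Q(W)\ge\frac12\|\nabla W\|^2_{L^2}-C\|W\|^2_{L^2}$, and the lemma follows.
\end{proof}

The next lemma is the nondegeneracy of the model end. We define $L$, $\zeta$ and $\ell$ on $Y$ as above, with $m=1$.

\begin{lemma}\label{Lker}
Let $\eta$ be small. Suppose that $h\in H^2(Y)$ is independent of $y$, that $Lh+\lambda\zeta=0$, and that $\ell(h)=0$. Then $h=0$ and $\lambda=0$.
\end{lemma}

\begin{proof}
The tensor $h$ is continuous, since near the axis it is an $H^2$ function of two variables. By interior estimates it is smooth off the axis and decays, with its derivatives, like $e^{-(n-1)t/2}$.

Let $\dot G$ be the variation of \eqref{change} in the direction $(h,\lambda)$, and let $B=\beta_{\bar G_0}h\in H^1$. Then $DE(\dot G)+\delta_{G_0}^*B=0$. Since $E(G_0)=0$, the linearization of \eqref{bianchi} gives $\beta_{G_0}\delta^*_{G_0}B=0$ off the axis. By density $Q_{G_0}(B)=0$. So Lemma \ref{Lgauge} yields $B=0$, and then $DE(\dot G)=0$.

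Integrating from $t=\infty$, we find a decaying vector field $V=w(t)\partial_t+\xi(t)\cdot\partial_y$, of class $C^1$ on $[t_0,\infty)$, such that
\[
\dot G-\mathcal L_VG_0=2r^2P_{ij}(t)\,dy^idy^j+2U\dot u(t)\,d\theta^2 .
\]
Here $P$ is bounded, and $P$ and $\dot u$ tend to zero at infinity. The right-hand side again solves the linearization of \eqref{sys}. By \eqref{normal}, the traceless part of $P$ satisfies $(Ur^{n-1}\mathring P')'=0$. As $1/U$ is not integrable at $t_0$, the matrix $\mathring P$ is constant, hence zero.

Write $P=(\dot r/r)I$. The linearization of \eqref{scal}, with the decay of $P$, gives $\dot r=c_0(r-r')$ for a constant $c_0$. The pair $(r-r',-U')$ is tangent to the family of solutions $(e^xr(t-x),U(t-x))$. So $\dot u+c_0U'$ solves the homogeneous form of \eqref{U}. It is therefore a multiple of $r'$, and it vanishes because it decays. We have shown that
\[
\dot G=\mathcal L_{V-c_0\partial_t}G_0+2c_0r^2dy^2 .
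\]

In an orthonormal frame, the $\theta\theta$ component of $\dot G$ is $2(w-c_0)U'/U$. It is bounded, so $w(t_0)=c_0$. Then $\ell(h)=(n-1)c_0$, whence $c_0=0$. Consequently the $\theta\theta$ and $tt$ components of $\dot G$ both tend to $2w'(t_0)$ at the axis. By \eqref{change} and the continuity of $h$, their difference tends to $2\lambda$. So $\lambda=0$, and it follows that $h=\mathcal L_V\bar G_0$.

Write $V=\bar w\,\partial_\sigma+\xi\cdot\partial_y$, and let primes now denote $d/d\sigma$. The condition $B=0$ becomes
\[
(\bar U\bar r^{\,n+1}\xi')'=0,\qquad -\bar w''-\big(\log(\bar U\bar r^{\,n-1})\big)'\bar w'+\bar{\mathcal V}\bar w=0,
\]
where
\[
\bar{\mathcal V}=(n-1)\frac{(\bar r')^2+\bar r\bar r''}{\bar r^2}+\frac{(\bar U')^2+\bar U\bar U''}{\bar U^2}.
\]
Since $\xi'$ is bounded and $\bar U(0)=0$, we get $\xi'=0$. Where $\bar U\ge\eta$ we have $\bar{\mathcal V}=\mathcal V>0$. Where $\bar U\le\eta$ we have $\bar r''=O(1/\eta)$, $\bar U''=O(1)$ and $\bar U'=k+O(\eta)$. Thus $\bar{\mathcal V}\ge(k^2-C\eta)/\bar U^2>0$ there, with $C$ independent of $\eta$. As $\bar w$ vanishes at $\sigma=0$ and at infinity, the maximum principle gives $\bar w=0$. Hence $h=0$.
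\end{proof}

From now on $\eta$ is fixed.

\begin{lemma}\label{Linv}
For small $\e$ we have
\begin{equation}\label{L2est}
\|h\|_{H^2}+\e^{\frac{n-1}2}|\lambda|\le C\big(\|Lh+\lambda\cdot\zeta\|_{L^2}+\e^{\frac{n-1}2}|\ell(h)|\big).
\end{equation}
Moreover, $D\mathcal F(0)$ is invertible, and $\|D\mathcal F(0)^{-1}\|\le C\e^{-\frac{n-1}2}$ in the norms $\|\cdot\|_{j,p}$.
\end{lemma}

\begin{proof}
First consider any hyperbolic manifold with $u=1$. For $h=b+2\dot u\,d\theta^2$, the linearized operator is
\[
L_\infty h=\tfrac12\nabla^*\nabla b-b+(\tr b+\dot u)g+(-\Delta\dot u+n\dot u)\,d\theta^2 .
\]
If $b$ has compact support, Koiso's Bochner formula \cite{Koi} gives $\|\nabla\mathring b\|_{L^2}^2\ge n\|\mathring b\|_{L^2}^2$. As $n>2$, we can estimate in turn $\dot u$, $\tr b$ and $\mathring b$. We obtain, for compactly supported $h$,
\begin{equation}\label{hyp}
\|h\|_{H^2}\le C\|L_\infty h\|_{L^2}.
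\end{equation}
This estimate survives small perturbations of the coefficients.

Next consider tensors on $Y$ which are independent of $y$. The operator $L$ tends to $L_\infty$ as $t\to\infty$. By \eqref{hyp}, the local estimates and a cutoff, we have $\|h\|_{H^2}\le C(\|Lh\|_{L^2}+\|h\|_{L^2(K)})$ for a compact set $K$. The functional $\ell$ is continuous on these tensors in $H^2$. Rellich's theorem and Lemma \ref{Lker} then give
\begin{equation}\label{Yest}
\|h\|_{H^2(Y)}+|\lambda|\le C\big(\|Lh+\lambda\zeta\|_{L^2(Y)}+|\ell(h)|\big).
\end{equation}

Now let $\vartheta(t)$ be a cutoff on the ends of $X$, equal to $1$ for $t\le T/3$ and to $0$ for $t\ge2T/3$, with first and second derivatives $O(1/T)$. Write
\[
h=(1-\vartheta)h+(\vartheta h)^0+(\vartheta h)^\perp .
\]
On the support of the first term, $L$ differs from $L_\infty$ by $O(\e^{n/3})$, so \eqref{hyp} applies. To the second term we apply \eqref{Yest}; the norms on an end of $X$ are those on $Y$ times a fixed multiple of $\e^{(n-1)/2}$. For the third term, \eqref{ell} and \eqref{poin} give $\|(\vartheta h)^\perp\|_{H^2}\le C\|L(\vartheta h)^\perp\|_{L^2}$. The operator $L$ commutes with averaging, and $\|[L,\vartheta]h\|_{L^2}\le CT^{-1}\|h\|_{H^1}$. Adding the three estimates and absorbing the commutator proves \eqref{L2est}.

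By \eqref{norms}, \eqref{ell} and \eqref{L2est},
\[
\|h\|_{2,p}+|\lambda|\le C\e^{-\frac{n-1}2}\big(\|Lh+\lambda\cdot\zeta\|_{0,p}+|\ell(h)|\big).
\]
Finally, $L$ is joined by a segment of strongly elliptic operators to the operator $\nabla^*\nabla+1$ of a smooth invariant metric. So $L$ and $D\mathcal F(0)$ have index zero. Being injective, $D\mathcal F(0)$ is invertible.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
\begin{proof}
By Lemma \ref{Linv},
\[
\|D\mathcal F(0)^{-1}\|^2\,\|\mathcal F(0)\|\le C\e^{1-n}\e^n=C\e .
\]
Since $D\mathcal F$ is uniformly Lipschitz, the contraction principle gives, for small $\e$, a zero $(h,\lambda)$ of $\mathcal F$ with
\begin{equation}\label{size}
\|h\|_{2,p}+|\lambda|\le C\e^{\frac{n+1}2}.
\end{equation}
Let $G=g+u^2d\theta^2$ be given by \eqref{change}. By elliptic regularity, $g$ and $u$ are smooth in the interior of $M$, and $u>0$ there.

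We first remove the gauge term. The form $B=\beta_{\bar G_\e}h$ lies in $H^1$, and \eqref{bianchi} gives $\beta_G\delta_G^*B=0$ off the axis. By \eqref{size}, the metric $\phi^{-2}\bar G$ is close to $G_\e$ in the Lipschitz norm. Written as an integral over $M$, the form $Q_G(W)$ involves $u$ only through the weight $u$ and the term $\langle du,W\rangle/u$. So multiplying $u$ by $e^{\chi_\lambda}$ changes it by $O(|\lambda|)\|W\|_{H^1}^2$. Therefore $Q_G$ is bounded on $H^1$ and, by Lemma \ref{Lgauge}, coercive. By density $Q_G(B)=0$, so $B=0$. Hence $(g,u)$ solves \eqref{sys} in the interior.

We turn to smoothness at the boundary. Call a function \emph{conormal of order $j$} if it and all its iterated derivatives along $\partial_y$ and $\sigma\partial_\sigma$ are $C^j$ up to $\sigma=0$. These are smooth vector fields near the axis of $X$, and the coefficients in Lemma \ref{Lstruct} remain bounded when differentiated along them. Difference quotients along their flows, with the $W^{2,p}$ estimate, show by induction that all such derivatives of $\bar G$ lie in $W^{2,p}\subset C^1$. Restricting to $\{z_2=0,\ z_1\ge0\}$, we see that $g$ and $u$ are conormal of order $1$. Also $u=0<\partial_\sigma u$ on $\partial M$.

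To pass to normal coordinates, write the equation $|ds|_g=1$ as $\partial_\sigma s=\mathcal H(\sigma,y,\partial_ys)$. Integrate its characteristic system with $\sigma$ as time, starting from $s=0$, $\partial_ys=0$, $y=y_0$. This system contains no $\sigma$-derivative of $g$. So $s$ and $y$ are conormal of order $2$ in $(\sigma,y_0)$, and $s/\sigma$ is positive and conormal of order $1$. The change of coordinates $(\sigma,y)\mapsto(s,y_0)$ is thus $C^2$, and it is smooth in the interior. It expresses $s\partial_s$ and $\partial_{y_0}$ in terms of $\sigma\partial_\sigma$ and $\partial_y$, with coefficients conormal of order $1$. In the new coordinates, therefore, $g=ds^2+\gamma_s$ with $\gamma,u\in\mathcal C^1$. By Lemma \ref{Lreg}, $g$ and $u$ are smooth up to the boundary. The new collar does not alter the diffeomorphism type of $M$, so $(M,g,u/(n-1))$ is a Miao--Tam critical metric.

Since $\alpha(h)=0$, we have $|\Sigma_i|=(\e r(t_0))^{n-1}\Vol(\Sigma_i,\gamma_i)$. This equals $\tau a_i$, where $\tau$ is a fixed multiple of $\e^{n-1}$. The convergence to the hyperbolic metric follows from \eqref{size} and interior estimates.

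It remains to prove \eqref{vol}. By \eqref{size} we have $\|D\mathcal F(0)(h,\lambda)\|\le C\e^n$, so \eqref{L2est} gives $\|h\|_{H^2}\le C\e^n$. Together with \eqref{hardy}, which holds for any tensor, and with \eqref{size}, this yields $\Vol(M,g)=\Vol(M,g_\e)+O(\e^n)$. By \eqref{normal},
\[
\big(r^{n-2}(Ur'-U'r)\big)'=(n-1)r^{n-1},
\]
and hence
\[
\e^{n-1}\int_{t_0}^Tr^{n-1}dt=\frac{1+k(\e r(t_0))^{n-1}}{n-1}+O(\e^n).
\]
The $i$-th cusp of $N$ has volume $\Vol(\Sigma_i,\gamma_i)/(n-1)$, so \eqref{vol} follows.
\end{proof}

\subsection{Proof of Corollary \ref{corA}}
\begin{proof}
By the hyperbolization theorem (cf. \cite[Section 1.7]{AFW}), such a manifold either has a hyperbolic interior of finite volume, or is $\mathbb T^2\times[0,1]$, or is the twisted interval bundle over the Klein bottle. In the first case we apply Theorem \ref{thmA}.

The other two carry standard solutions. Indeed, the function $\frac12(U(t)+U(-t))$ solves \eqref{U}, is positive at $0$, and tends to $-\infty$. It defines a solution on the region of $\mathbb R\times\mathbb T^2$ between its first zeros. This solution descends to the quotient by $(t,y)\mapsto(-t,\iota y)$, where $\iota$ is the deck transformation of $\mathbb T^2$ over a flat Klein bottle.

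The last assertion holds because every closed orientable $3$-manifold contains a knot whose complement is hyperbolic of finite volume, by Myers \cite{Myers} and hyperbolization.
\end{proof}

\section{Examples of Cohomogeneity One}

In this section we prove Theorem \ref{thmB}. Consider $u=u(t)$ and
\[
g=dt^2+a(t)^2\gamma_1+b(t)^2\gamma_2 .
\]
Let $d_i$ be the rank of $\gamma_i$, and let $\rho_1,\rho_2$ be the corresponding Ricci curvatures of the level sets of $t$. There are two cases (cf. \cite[Chapter 9]{besse}).

\smallskip
\noindent\textbf{Case I.} The level set is either $F\times\mathbb S^1$, with $\Ric_F=\mu\gamma_1$ and $q=0$, or the Hopf bundle $\mathbb S^{n-1}\to\mathbb{CP}^{n/2-1}$, with $\mu=n$ and $q=1$. The metric $\gamma_2$ is that of the circle fibre, of length $2\pi$. Then
\[
\rho_1=\frac\mu{a^2}-\frac{2q^2b^2}{a^4},\qquad\rho_2=\frac{(n-2)q^2b^2}{a^4}.
\]

\noindent\textbf{Case II.} Here $n=8$, and $\gamma_1,\gamma_2$ are the vertical and horizontal parts of the round metric for the Hopf bundle $\mathbb S^7\to\mathbb S^4$. Then $d_1=3$, $d_2=4$ and
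\[
\rho_1=\frac2{a^2}+\frac{4a^2}{b^4},\qquad\rho_2=\frac{12}{b^2}-\frac{6a^2}{b^4}.
\]

Put $x=a'/a$, $y=b'/b$, $H=d_1x+d_2y$, $v=a^{d_1}b^{d_2}$ and $w=\log(b/a)$. The equations \eqref{normal} become
\begin{equation}\label{ode}
\begin{gathered}
(uvx)'=uv(\rho_1-\Lambda)-\kappa v,\qquad(uvy)'=uv(\rho_2-\Lambda)-\kappa v,\\
(vu')'=-(\Lambda u+n\kappa)v .
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{weq}
(uvw')'=uv(\rho_2-\rho_1).
\end{equation}

We start at $t=0$ with $u=1$ and a parameter $\xi>0$. In Case I we require $a=\xi+O(t^2)$ and $b=t+O(t^3)$. In Case II we require $a,b=t+O(t^3)$ and $w=\xi t^2+O(t^4)$. The system has a regular singular point at $t=0$, with triangular linear part. In Case I, the unknowns $\log u$, $\log(a/\xi)$, $\log(b/t)$ have indicial polynomials $j^2$, $j^2$, $j(j+1)$. In Case II, the unknowns $\log u$, $\log(v/t^7)$, $w$ have indicial polynomials $j(j+6)$, $(j+1)(j+12)$, $(j-2)(j+8)$. The only positive root is $j=2$. It causes no obstruction, because $w=0$ solves \eqref{weq}, and it accounts for the parameter $\xi$.

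The classical Briot--Bouquet theory (cf. \cite{EW} for the Einstein case) therefore gives a unique solution in which these unknowns are analytic in $t^2$. It depends analytically on $(\xi,\Lambda,\kappa)$. The pair $(g,u)$ is smooth at $t=0$, on the disc bundle in Case I and on the ball in Case II. Let $[0,T)$ be the maximal interval on which the solution exists with $u>0$.

The mixed components of $\Ric$ vanish, so \eqref{ode} says that $E(G)=e(t)dt^2$. By \eqref{bianchi}, $e(uv)^2$ is constant, hence zero. So $(g,u)$ solves \eqref{sys}, and $R=(n-1)\Lambda$ reads
\begin{equation}\label{con}
2H'+H^2+d_1x^2+d_2y^2=d_1\rho_1+d_2\rho_2-(n-1)\Lambda .
\end{equation}

We only use parameters for which the leading terms of $x$ and $w'$ at $t=0$ are positive. This means $\mu/\xi^2>\Lambda+\kappa$ in Case I, and it is no restriction in Case II. We say that a solution \emph{turns} if $w'$ has a first zero $t_*<T$ and $x>0$ on $(0,t_*]$. A zero of $w'$ is simple, since otherwise \eqref{weq} would force $w$ to be constant. So turning is an open condition on $(\xi,\Lambda,\kappa)$.

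\begin{lemma}\label{Lshoot}
Fix $\Lambda$ and $\kappa>\max\{0,-\Lambda\}$. Suppose that the solution turns for some, but not all, of the allowed values of $\xi$. Then for some $\xi$ we have $T<\infty$, the solution is smooth on $[0,T]$, and $u(T)=0$. It therefore defines a Miao--Tam critical metric.
\end{lemma}

\begin{proof}
The last equation in \eqref{ode} shows that $u'<0$ on $(0,T)$, and that $\Lambda u+n\kappa$ stays between two positive constants.

Fix a small $t_1>0$, and consider an interval $[t_1,t_2)$ on which $x,w'>0$. There $a$ and $w$ increase, so $d_1\rho_1+d_2\rho_2\le C$. By \eqref{con} we have $2H'+H^2\le C$, and hence $0<x<y\le C$. Next, the equation $-u''-Hu'=\Lambda u+n\kappa$ gives $u'\le-c$, so $t_2\le C$. It follows that $\log a$, $\log b$, $\rho_i$, $H'$, $u'$ and $u''$ are bounded. These bounds depend only on bounds for the data at $t_1$. If the solution turns at $t_*>t_1$, then integrating \eqref{weq} from $t$ to $t_*$ gives
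\begin{equation}\label{wbound}
0\le w'(t)\le C(t_*-t)\le Cu(t)\qquad(t_1\le t\le t_*).
\end{equation}

The allowed values of $\xi$ form an interval. Let $\xi$ be a point of it on the boundary of the set of turning parameters. Its solution does not turn. We claim that $x,w'>0$ on $(0,T)$. Otherwise $xw'$ has a first zero $t_2$, and $x(t_2)=0$.

If also $w'(t_2)=0$, then $H(t_2)=0$. The equations \eqref{ode} and \eqref{con} then give $H'(t_2)=(n-1)\kappa/u>0$. This is impossible, as $H>0$ before $t_2$.

If $w'(t_2)>0$, consider $Z=\rho_1-\Lambda-\kappa/u$, which satisfies $(uvx)'=uvZ$. We have $Z(t_2)\le0$. In both cases $a^2\rho_1$ is a nonincreasing function of $w$, so $Z'(t_2)<0$. Thus $x$ becomes negative while $w'$ is still positive. The same then happens for all nearby parameters, which contradicts the choice of $\xi$. The claim is proved.

By the bounds above, $T<\infty$ and $u\to0$ as $t\to T$. Moreover, $H$ and $u'$ have limits, and $u'(T)<0$. Approximating $\xi$ by turning parameters, we obtain $0\le w'\le Cu$ on $[t_1,T)$ from \eqref{wbound}. Hence $a$, $b$ and $u$ are $C^1$ up to $T$, and Lemma \ref{Lreg} applies with $s=T-t$.
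\end{proof}

In Case II we have
\begin{equation}\label{jensen}
\rho_2-\rho_1=\frac2{a^2}(1-e^{-2w})(5e^{-2w}-1).
\end{equation}
The zero $w_J=\frac12\log5$ corresponds to Jensen's Einstein metric on $\mathbb S^7$.

\begin{lemma}\label{Lturn}
In Case II, with $\Lambda=8$ and $\kappa=0$, the solution turns for some $\xi$.
\end{lemma}

\begin{proof}
Suppose not. In this proof let $r=v^{1/7}$. The quantity $\mathcal S(w)=r^2(3\rho_1+4\rho_2)$ depends only on $w$, and $\mathcal S(w)\ge6e^{8w/7}$ for $w\ge0$. From \eqref{ode} and \eqref{con} we get
\begin{equation}\label{req}
\Big(\frac{r'}u\Big)'=-\frac{12\,r(w')^2}{49\,u},\qquad
42(r')^2+14\frac{rr'u'}u+56r^2=\mathcal S(w)+\frac{12}7(rw')^2 .
\end{equation}
As long as $t\le1/4$ and $x,w'>0$, we have $0\le-u'\le8t$ and $r'\le u\le1$. The second equation in \eqref{req} then gives
\begin{equation}\label{cone}
ct\le r\le t,\qquad 0\le w\le C,\qquad 0\le tw'\le C,
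\end{equation}
uniformly in $\xi$. In this range $\rho_1\ge2/t^2>8$, so $x$ cannot vanish. By assumption $w'$ cannot vanish first. So \eqref{cone} holds on all of $(0,1/4]$.

Along a sequence $\xi\to\infty$, the solutions converge on $(0,1/4]$ to a solution satisfying \eqref{cone}. Rescaling lengths by $\sqrt\xi$ changes $(\xi,\Lambda)$ into $(1,8/\xi)$. Hence $w(c/\sqrt\xi)$ is bounded away from zero, and by monotonicity the limit has $w(0^+)>0$. If $w(0^+)\ne w_J$, then \eqref{weq}, \eqref{jensen} and \eqref{cone} give $|w'|\ge c/t$ near $0$, which is impossible for bounded $w$. So $w(0^+)=w_J$ and $w\ge w_J$. Now \eqref{weq} gives $w'\le0$, and thus $w\equiv w_J$.

For constant $w$, equation \eqref{con} says that $r^6((r')^2+r^2-\mathcal S/42)$ is constant, hence zero. Also $r'/u$ is constant. So the limit is
\[
a=\tfrac35\sin t,\qquad w=w_J,\qquad u=\cos t .
\]
The convergence extends to every compact interval $J\subset(0,\pi/2)$. For large $\xi$ in the sequence, $x$ is therefore positive up to the right endpoint of $J$. By assumption, so is $w'$.

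Write $\rho_2-\rho_1=-K\cdot(w-w_J)$. By \eqref{jensen}, $K$ converges on $J$ to $16/(5a^2)=80/(9\sin^2t)$. By \eqref{weq}, the positive function $P=uvw'$ solves
\[
\Big(\frac{P'}{uvK}\Big)'+\frac P{uv}=0 .
\]
Multiply by $\varphi^2/P$, where $\varphi$ is supported in $J$, and integrate. This gives $\int(\varphi')^2/(uvK)\ge\int\varphi^2/(uv)$. In the limit,
\[
\int_0^{\pi/2}\frac{(\varphi')^2}{\sin^5t\cos t}\,dt\ \ge\ \frac{80}9\int_0^{\pi/2}\frac{\varphi^2}{\sin^7t\cos t}\,dt
\]
for every $\varphi\in C_c^\infty(0,\pi/2)$. By cutting off, the inequality also holds for $\varphi=\sin^4t\cos^2t$. For this function the left-hand side is $2$ and the right-hand side is $20/9$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
\begin{proof}
(1) We use Case I with $\Lambda=R/(n-1)$ and any $\kappa>\max\{0,-\Lambda\}$. The disc bundles are the manifolds in the statement. The allowed parameters are $0<\xi<\xi_*$, where $\mu/\xi_*^2=\Lambda+\kappa$.

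For $\xi=\xi_*$ we have $a=\xi_*+O(t^4)$ and $u''(0)<0$. So $\rho_1-\Lambda-\kappa/u<0$ for small $t>0$, and $x<0<w'$ there. Hence the solution does not turn for $\xi$ near $\xi_*$.

For small $\xi$ we rescale, changing $(\xi,\Lambda,\kappa)$ into $(1,\xi^2\Lambda,\xi^2\kappa)$. By openness, it suffices to show that the solution with parameters $(1,0,0)$ turns. It has $u=1$, and $g$ is one of the Ricci-flat metrics of B\'erard-Bergery \cite{BB}. Equating its Ricci curvatures along $\partial_t$ and along the circle gives $(a'/b)'=-q^2b/a^3$. Hence
\[
\Big(\frac{a'}b\Big)^2-\frac{q^2}{a^2}=\frac{\mu^2}4-q^2>0,
\]
and so $x\ge ce^w>0$. Ricci-flatness also gives $H\le(n-1)/t$. If $w'$ never vanished, we would have $0<x<y\le H$. The solution would then exist for all $t$, with $x\to0$ and $w$ increasing, contrary to $x\ge ce^w$. So it turns, and Lemma \ref{Lshoot} applies.

(2) We use Case II with $\Lambda=8$. By Lemma \ref{Lturn} and openness, for each small $\kappa>0$ some solution turns. Fix such a $\kappa$.

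As $\xi\to0$, the solutions converge, on compact subsets of $\{u>0\}$, to the geodesic ball
\[
a=b=\sin t,\qquad u=(1+\kappa)\cos t-\kappa .
\]
Suppose that they turned along a sequence $\xi\to0$. At the turning time $w''\le0$, so $w(t_*)\ge w_J$ by \eqref{jensen}. On the other hand, \eqref{wbound} gives $w(t_*)\le w(t)+Cu(t)^2$ for $t_1\le t\le t_*$, with $C$ independent of $\xi$. Choose $t$ such that $u(t)>0$ and $Cu(t)^2<w_J/2$ on the geodesic ball. Since $w\to0$ uniformly on $[0,t]$, we get $t_*>t$ and $w(t_*)<w_J$ for small $\xi$, a contradiction.

Lemma \ref{Lshoot} now gives a Miao--Tam critical metric on $B^8$ with $R=56$ and $\xi>0$. Small geodesic spheres about the origin are not umbilical, so the sectional curvature is not constant.

Finally, $f>0$ and $\Delta f+8f<0$ in the interior, so the first Dirichlet eigenvalue of $-\Delta$ exceeds $8$. The metric therefore determines $f$, and with it $\max f=1/(7\kappa)$. Different values of $\kappa$ thus give non-isometric metrics.
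\end{proof}

\end{document}
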